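\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\D}{\Diamond}
\newcommand{\B}{\Box}
\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\dg}{\mathsf{deg}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\HH}{\mathfrak{H}}

\title{Degree of Kripke-incompleteness of Epistemic Logics and Other Fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

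\begin{document}
\maketitle

\begin{abstract}
The degree of Kripke-incompleteness of a logic counts the logics that have the same Kripke frames as it does. Blok proved that among all normal modal logics this number is always $1$ or $2^{\aleph_0}$. We prove that the same dichotomy holds above every fusion of two or more logics of the modal cube, and that it also holds there for the degree of the finite model property. This covers the multi-agent logics $\lo{S5}_n$, $\lo{S4}_n$, $\lo{K45}_n$ and $\lo{KD45}_n$, and also $\lo{K4}\otimes\lo{K4}$, although the dichotomy for the finite model property fails above $\lo{K4}$ and $\lo{S4}$. We determine the logics of degree $1$ above every serial fusion. There are two above $\lo{S5}_n$, two above $\lo{S4}_n$, and three above $\lo{KD45}_n$.
\end{abstract}

\section{Introduction}

Different modal logics may have the same Kripke frames, as Thomason~\cite{Th} and Fine~\cite{Fi} discovered. Fine proposed to count them. Let $\NExt(L_0)$ be the lattice of normal extensions of $L_0$, and let $\Fr(L)$ and $\Fin(L)$ be the classes of Kripke frames and of finite frames for $L$. For $L\in\NExt(L_0)$, the \emph{degree of Kripke-incompleteness} and the \emph{degree of the finite model property} (FMP) are
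\begin{align*}
\dg(L)&=|\{L'\in\NExt(L_0):\Fr(L')=\Fr(L)\}|,\\
\df(L)&=|\{L'\in\NExt(L_0):\Fin(L')=\Fin(L)\}|.
\end{align*}
We call $L$ \emph{strictly Kripke-complete} if $\dg(L)=1$.

Blok's dichotomy theorem~\cite{Bl} states that in $\NExt(\lo K)$ every degree of Kripke-incompleteness is $1$ or $2^{\aleph_0}$. It has been extended to wider classes of algebras by Litak~\cite{Li} and by Holliday and Litak~\cite{HL}. It does not automatically pass to a smaller lattice $\NExt(L_0)$, since the incomplete logics produced by Blok need not contain $L_0$. Whether it holds above other prominent modal logics is a long-standing question, see \cite[Problem~10.5]{CZ} and \cite{BBM}. Bezhanishvili, Bezhanishvili and Moraschini~\cite{BBM} introduced the degree of FMP and showed that it takes every nonzero countable value in $\NExt(\lo{K4})$ and in $\NExt(\lo{S4})$. On the positive side, Chen~\cite{Ch} proved the dichotomy for both degrees above the tense logics $\lo K_t$, $\lo{K4}_t$ and $\lo{S4}_t$. For symmetric frames, Miyazaki~\cite{Mi} constructed a continuum of incomplete extensions of $\lo{KTB}$.

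We consider the question for \emph{fusions} $L_1\otimes\dots\otimes L_n$, in which each modality obeys its own axioms. The usual logics of knowledge and belief for $n$ agents are of this form~\cite{FHMV}. The \emph{modal cube} consists of the fifteen logics axiomatized over $\lo K$ by some of $\lo D,\lo T,\lo B,\lo 4,\lo 5$. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $L_0$ be a fusion of $n\geq2$ logics of the modal cube. Then $\dg(L),\df(L)\in\{1,2^{\aleph_0}\}$ for every $L\in\NExt(L_0)$.}
\medskip

When all components are $\lo K$, this is the polymodal form of Blok's theorem. To our knowledge the other cases are new. The result is not inherited from the components. For instance, $\NExt(\lo{S4}\otimes\lo{S4})$ contains a copy of $\NExt(\lo{S4})$, yet no countable degree of FMP greater than $1$ survives in the larger lattice. We also find all strictly Kripke-complete logics, except when $L_0$ has both a non-serial component and a component among $\lo{K4},\lo{KD4},\lo{S4}$. In particular, knowledge and belief behave differently. Above $\lo{S5}_n$ only $\lo{S5}_n$ and the inconsistent logic are strictly Kripke-complete. Above $\lo{KD45}_n$ there is exactly one further example, which says that at every world some agent has only true beliefs.

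The overall scheme is Blok's, in the relational form of \cite[Section~10.5]{CZ}: one intersects $L$ with logics that refute a theorem of $L$ but contribute no new Kripke frames. As in Chen's proof~\cite{Ch}, we lengthen a countermodel by gluing copies and attach the source of incompleteness where the refuted formula cannot see it. The gluing we use is a truncated form of the tree-like construction from the transfer theorems for fusions~\cite{KW,FS}. Two obstacles are specific to our setting. First, the attached frame has to be made of equivalence relations, and in the serial case none of its points can be named by a constant formula. We show that a fixed point of it is nevertheless definable from \emph{every} non-constant valuation. Second, parts of a countermodel may be unable to reach the attached frame, or to be reached from it. These parts account for the nontrivial logics of degree~$1$.

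Section~2 fixes notation. Section~3 constructs the unfolding. Section~4 proves the dichotomy, and Section~5 describes the strictly Kripke-complete logics. Section~6 lists some remaining questions.

\section{Preliminaries}

We use standard facts on canonical frames, bisimulations and p-morphisms from \cite{BRV,CZ}. The language has diamonds $\D_1,\dots,\D_n$ with $n\geq2$, and we call the indices \emph{colours}. A frame has one relation $R_i$ for each colour, and $R_i[x]=\{y:xR_iy\}$. The one-point frame that is reflexive in every colour is denoted by $\circ$.

Throughout, $L_0=L_1\otimes\dots\otimes L_n$ with each $L_i$ in the modal cube. Thus $L_0$ is the least normal logic containing the axioms of $L_i$ for $\D_i$, for every $i$. We say that the colour $i$ is
\begin{itemize}
\item \emph{free} if $L_i\in\{\lo K,\lo{KD},\lo{KT},\lo{KB},\lo{KDB},\lo{KTB}\}$;
\item \emph{transitive} if $L_i\in\{\lo{K4},\lo{KD4},\lo{S4}\}$;
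\item \emph{Euclidean} if $L_i\in\{\lo{K5},\lo{KD5},\lo{K45},\lo{KD45},\lo{KB5},\lo{S5}\}$.
\end{itemize}
All these logics are contained in $\lo{S5}$. Their frames are defined by first-order conditions without equality, so they are preserved when a point is replaced by several copies. The canonical frame of any consistent extension of $L_0$ is a Kripke frame for $L_0$. The cube logics have the FMP, and fusion preserves the FMP~\cite{KW,FS}, so $L_0$ has the FMP.

\begin{definition}
$L_0$ is \emph{serial} if it contains $\D_i\top$ for all $i$. If it is not serial, we number the colours so that $\D_2\top\notin L_0$. A serial $L_0$ is \emph{doxastic} if every $L_i$ is $\lo{KD5}$, $\lo{KD45}$ or $\lo{S5}$, and at most one is $\lo{S5}$. Every other serial $L_0$ is \emph{regular}.
\end{definition}

If $L_0$ is serial, then $\circ$ validates every consistent extension of $L_0$, since the variable-free formulas form a two-element algebra.

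Put $\D_1^+\phi=\phi\vee\D_1\phi$ and
\[
\bd\phi=\D_1^+\Bigl(\D_1^+\phi\vee\bigvee_{i\geq2}\D_i\D_1^+\phi\Bigr),\qquad \bb\phi=\neg\bd\neg\phi .
\]
Then $\bd$ is the diamond of a reflexive relation containing every $R_i$. The \emph{distance} from a point $x$ to a set $X$ is the least $k$ with $x\in\bd^kX$.

\begin{lemma}\label{lem:meet}
A rooted Kripke frame for $L\cap L'$ validates $L$ or $L'$.
\end{lemma}
\begin{proof}
Otherwise it refutes some $\chi\in L$ and $\chi'\in L'$ with no common variable. For large $k$, its root then refutes $\bb^k\chi\vee\bb^k\chi'\in L\cap L'$.
\end{proof}

\begin{definition}
In a frame for $L_0$, let $S_i=R_i\cup R_i^2$ if $i$ is Euclidean, and $S_i=R_i$ otherwise. We add a dummy colour $0$, which counts as free. A colour $j\geq1$ \emph{may follow} $i$ if $j\neq i$ or $i$ is free. A path $x_0S_{i_1}x_1\cdots S_{i_k}x_k$ is \emph{reduced} if each $i_{t+1}$ may follow $i_t$. Let $\rho_i(x)\in\omega\cup\{\infty\}$ be the supremum of the lengths of reduced paths from $x$ whose first colour may follow $i$, and let $\rho=\rho_0$. We write $\kappa_k$ for the variable-free formula expressing $\rho(x)\geq k$.
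\end{definition}

For non-free $i$ the relation $S_i$ is transitive. Hence $xR_jy$ implies $\rho(y)\leq\rho(x)$, for every colour $j$. If $L_0$ is serial, then every $\rho_i$ is identically $\infty$. If $j$ is Euclidean and $xR_jy$, then $yR_jy$ and $R_j[y]=S_j[y]=S_j[x]$.

\begin{lemma}\label{lem:bounded}
Suppose that no colour is transitive. Let $M\supseteq L_0$ be consistent, let $k\in\omega$, and fix finitely many variables. Then modal equivalence in these variables is a bisimulation of finite index on the part $\{w:\rho(w)<k\}$ of the canonical model of $M$, and the quotient frame validates $M$.
\end{lemma}
\begin{proof}
By recursion on $\rho_i(w)$, define the type $t_i(w)$ to consist of the values of the variables at $w$ together with the sets $t_j[R_j[w]]$ and $t_j[S_j[w]]$, for each $j$ that may follow $i$. Only finitely many types occur when $\rho(w)<k$.

Let $wR_jv$. If $j$ is free, then $t_0(v)=t_j(v)$. If $j$ is Euclidean, then $t_0(v)$ is determined by $t_j(v)$ and $t_j[S_j[w]]$. So having the same $t_0$ is a bisimulation, and modal equivalence has finitely many classes. Each class is therefore definable, and modal equivalence is a bisimulation. In the quotient model all subsets are definable and all theorems of $M$ in the given variables are true. Hence its frame validates $M$.
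\end{proof}

Now let $L_0$ be doxastic, and let $s$ be its $\lo{S5}$-colour. If there is none, we read $R_s$, $\B_s$ and $\D_s$ as identities. An $R_s$-class is \emph{isolated} if its points are irreflexive in every colour $j\neq s$. No edge enters an isolated class from outside, because a point with an $R_j$-predecessor is $R_j$-reflexive.

For a nonempty set $Z$, let $\HH(Z)$ be the frame on $Z\cup\{*\}$ with $R_s$-classes $Z$ and $\{*\}$, and with $R_j[x]=\{*\}$ for all $x$ and $j\neq s$. We write $\HH_k$ when $|Z|=k$. Without an $\lo{S5}$-colour, only $\HH_1$ is defined. Up to bisimulation, a model on $\HH(Z)$ in finitely many variables is determined by the values at $*$ and the set of combinations of values occurring in $Z$. Hence $\Log(\HH(Z))=\bigcap_k\Log(\HH_k)$ for infinite $Z$.

\begin{lemma}\label{lem:isolated}
Let $L_0$ be doxastic and $M\supseteq L_0$. If the canonical frame of $M$ has an isolated class $Z$, then $\HH(Z)\models M$.
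\end{lemma}
\begin{proof}
Each $x\in Z$ belongs to a definable set of the form $\bigcap_{j\neq s}(X_j\setminus\D_jX_j)$. As $Z$ is closed, compactness gives a definable $X\supseteq Z$ all of whose points are irreflexive in every $j\neq s$. Let $G$ be the subframe generated by $Z$. Each point of $G\setminus Z$ is $R_s$-equivalent to a point that is reflexive in some $j\neq s$. Thus $\B_sX\cap G=Z$. Collapsing $G\setminus Z$ to $*$ is a p-morphism onto $\HH(Z)$.

Suppose a valuation on $\HH(Z)$ refutes $\psi$. Choose one point of $Z$ for each combination of values of the variables of $\psi$ that occurs in $Z$, and separate these points by a finite definable partition. This yields a definable valuation on $G$ which realizes exactly the same combinations on $Z$ and has the values of $*$ elsewhere. It refutes $\psi$, so $\psi\notin M$.
\end{proof}

\section{Unfolding of Canonical Frames}\label{sec:unfold}

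In this section and the next, fix a consistent logic $M\supseteq L_0$, a formula $\phi\notin M$, and a point $r$ of the canonical model of $M$ at which $\phi$ is false. Let $d$ be the maximum of $2$ and the modal depth of $\phi$, and put
\[
Q=\{w:\rho(w)<d\}.
\]
This is a generated subframe of the canonical frame, and it is empty if $L_0$ is serial. With the traces of the definable sets, it is a general frame for $M$. We assume that
\begin{equation}\tag{$\dagger$}
r\notin Q\quad\text{or}\quad\text{some colour is transitive.}
\end{equation}
We shall keep $Q$ intact, unfold the rest for $d$ generations, and provide \emph{ports} at which another frame can be attached.

For $g\leq d$, call a point $w$ of the canonical frame \emph{$(j,g)$-open} if $\rho_j(w)\geq d-g$. Call it \emph{$(j,g)$-live} if it is $(j,g)$-open, or if $j$ is not free and $S_j[w]$ contains a $(j,g)$-open point.

\begin{fact}\label{fact:live}
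\begin{enumerate}[(1)]
\item If $g\geq1$ and $w$ is not $(j,g)$-live, then $w\in Q$. If moreover $j$ is not free, then no point of $S_j[w]$ is $(j,g)$-live.
\item If $g<d$ and $w$ is $(i,g)$-live, then $w$ is $(j,g+1)$-live for every non-free $j$.
\end{enumerate}
\end{fact}
\begin{proof}
In (1) we have $\rho(w)\leq d-g$, and the second claim holds by transitivity of $S_j$. In (2) there is a reduced path of length $d-g$ from $w$. If its first colour is $j$, its second point is $(j,g+1)$-open. Otherwise $w$ itself is.
\end{proof}

\begin{definition}
The \emph{unfolding} $\U$ consists of $Q$ and new points, added in three steps.

\emph{Step 1: pieces.} This step is skipped if $r\in Q$. Each point $x$ created in it has a label $\bar x$ in the canonical frame, a generation $g(x)\leq d$ and a birth colour $c(x)$, and $\bar x$ is $(c(x),g(x))$-live. Points of $Q$ are their own labels. Start with a \emph{root} of label $r$, generation $0$ and birth colour $0$.

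Let $g(x)=g<d$, and let $j$ be a colour that may follow $c(x)$. For every $(j,g+1)$-live $w\in S_j[\bar x]$, create a \emph{child} of $x$ with label $w$, generation $g+1$ and birth colour $j$. The \emph{$j$-piece} $P$ of $x$ consists of $x$, these children, and the remaining points of $S_j[\bar x]$, which lie in $Q$.
\begin{itemize}
\item If $j$ is not free, put $yR_jz$ iff $\bar yR_j\bar z$, for $y,z\in P$.
\item If $j$ is free, put $xR_jy$ for all $y\in P\setminus\{x\}$. Add the converse edges if $L_j$ contains $\lo B$, and a loop at $x$ if $L_j$ contains $\lo T$.
\end{itemize}
We make one exception. If $L_0$ is doxastic, the $s$-piece of the root gets no child labelled $r$. This piece, or the root alone if there is no $\lo{S5}$-colour, is then a copy $Z$ of the $R_s$-class of $r$.

\emph{Step 2: doors.} Add points $z$, each with a birth colour $j$, as follows.
\begin{enumerate}[(a)]
\item If $r\in Q$, choose a transitive $j$ and put $R_j[z]=\{z,r\}\cup R_j[r]$.
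\item If $L_0$ is serial and some $L_j$ is $\lo{KD}$, $\lo{KT}$, $\lo{KD4}$ or $\lo{S4}$, choose such a $j$ and put $R_j[z]=\{z,x\}\cup R_j[x]$, where $x$ is the root.
\item If $L_0$ is doxastic, then for each $j\neq s$ and each $j$-piece $P$ of a point $x$, add a door $z$ with $R_j[z]=\{y\in P:\bar y\in S_j[\bar x]\}$.
\end{enumerate}

\emph{Step 3: ports.} The \emph{leaves} are the doors and the points of generation $d$. Give each leaf a loop in every colour that may follow its birth colour. A leaf whose birth colour is not $1$ is a \emph{port}. For a leaf $x$ of birth colour $1$, add a new port $x'$ with loops in all colours, and make $\{x,x'\}$ an $R_2$-cluster.
\end{definition}

We call the situation \emph{exceptional} if $L_0$ is doxastic and the $R_s$-class of $r$ is isolated. Let $r^*$ be the root if $r\notin Q$, and let $r^*=r$ otherwise.

\begin{lemma}\label{lem:unfold}
\begin{enumerate}[(1)]
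\item $\U$ is a Kripke frame for $L_0$ with $Q$ as a generated subframe. The only $R_1$-edge involving a port is its loop.
\item Any valuation that copies the canonical one along the labels refutes $\phi$ at $r^*$. This remains true when further edges are attached at the ports.
\item Every point outside $Q$ reaches a port in at most $2d+1$ steps.
\item Let $L_0$ be serial. Then every point is reached from a port in at most $3d+1$ steps, except that in the exceptional situation no edge enters $Z$ from outside.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $j$ be non-free. By Fact~\ref{fact:live}, no edge of a $j$-piece leads from $Q$ to a new point. Each piece is a generated subframe of the canonical $R_j$-frame with at most one point doubled, and a new point lies in at most one $j$-piece. So the frame conditions of $L_j$ hold there. A door puts a reflexive root below a transitive frame, or adds a point that sees a whole Euclidean cluster. Both operations preserve the conditions.

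For free $j$, seriality, reflexivity and symmetry hold by construction. Here we use that, in the symmetric case, a point incident with an $R_j$-edge has $\rho=\infty$ and so lies outside $Q$. Step~3 adds only loops in free colours, isolated loops and isolated clusters. The claim about ports is immediate.

(2) Suppose $g(x)<d$. For each $j$, the labels of the $R_j$-successors of $x$ are exactly the points of $R_j[\bar x]$. These successors lie in $Q$ or have generation at most $g(x)+1$. By induction, $x$ and $\bar x$ agree on formulas of depth at most $d-g(x)$. Edges leaving leaves and ports play no part in this argument. If $r\in Q$, use that $Q$ is generated.

(3) Doors are leaves. Call a point $x$ of Step~1 open if $\bar x$ is $(c(x),g(x))$-open. The root is open. Any other point of Step~1 is open or reaches, in two steps inside its piece, an open point of its own generation. An open point of generation $g<d$ reaches an open child in at most two steps, by following the first edge of a reduced path. In the doxastic case all points are open, and the root can use a colour other than $s$. So a leaf is reached within $2d$ steps, and a port within one more.

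(4) Every point of Step~1 is reached from the root within $2d$ steps. Let $L_0$ be regular. If there is a door, it sees the root. Otherwise some $L_j$ is $\lo{KDB}$ or $\lo{KTB}$, or two components are $\lo{S5}$. Then a sequence of children, in colour $j$ or alternating between the two $\lo{S5}$-colours, leads from the root to a leaf in $d$ steps, and all its edges are symmetric.

Let $L_0$ be doxastic. A point of Step~1 born in a colour $j\neq s$ is seen by a door, and it sees its children of colour $s$. This leaves only $Z$. Points of $Z$ have generation less than $d$. If some $x\in Z$ has $\bar xR_j\bar x$ with $j\neq s$, then the door of the $j$-piece of $x$ sees $x$, and $x$ sees all of $Z$. Otherwise we are in the exceptional situation, and $Z$ is an isolated class of $\U$.
\end{proof}

\begin{definition}
The \emph{residual logic} $M^\flat$ is
\begin{itemize}
\item the logic of the general frame $Q$, if $L_0$ is not serial (the inconsistent logic if $Q=\varnothing$);
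\item $\Log(\HH(Z))$ in the exceptional situation;
\item $\Log(\circ)$ otherwise.
\end{itemize}
\end{definition}

In all cases $M\subseteq M^\flat$. In the exceptional situation this is Lemma~\ref{lem:isolated}.

\section{Kripke-incompleteness in $\NExt(L_0)$}

We now attach to the ports a frame that encodes a set $I$ of positive integers and contains a long path. The lengths of the paths tend to infinity. In the limit, the logic of these frames says that the end of the path can be reached by induction but not in any finite number of steps. No Kripke frame can satisfy this nontrivially.

\subsection{The frames $\F_{m,I}$}

Put $h=3d+3$, $E=h+4$, $\ell=2E+1$ and $\Delta=\ell+E$.

\begin{definition}
Let $m\geq2$ and $I\subseteq\mathbb Z^+$. The undirected graph $\Gamma_{m,I}$ consists of a vertex $b$ and the following parts.
\begin{enumerate}[(i)]
\item A path of length $\ell$ starting at $b$. Its vertices other than $b$ form the \emph{tail}.
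\item For each $k\leq m$, a path starting at $b$, called the $k$-th \emph{leg}. Its length is $h+1$ for $k=0$ and $h+2$ for $k=m$. For $0<k<m$ its length is $h+3$ if $k\in I$, and $h+4$ otherwise. The first vertex after $b$ is the \emph{cell} $c_k$. There is an edge between $c_k$ and $c_{k+1}$ for each $k<m$.
\item Vertices $O_1,O_2,O_3$ with edges $bO_1$, $O_1O_2$ and $O_1O_3$.
\end{enumerate}
Apart from $b$, these parts and the individual legs are disjoint.

The \emph{core} has a point $(v,e)$ for each vertex $v$ and edge $e$ at $v$, and two extra points $u_1,u_3$. We identify a vertex $v$ with the set of its points $(v,e)$, adding $u_1$ to $O_1$ and $u_3$ to $O_3$. The $R_1$-classes are the vertices. The $R_2$-classes are $\{u_1\}$, $\{u_3\}$ and the pairs of points belonging to one edge. All other relations are the identity. If $L_0$ is not serial, we delete the $R_2$-loop at $u_1$.

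The general frame $\F_{m,I}$ is the disjoint union of $\U$ and the core, with all ports added to the $R_1$-class $b$. A set is admissible if its trace on $Q$ is the trace of a definable set.
\end{definition}

The admissible sets are closed under the diamonds because $Q$ is generated. By Lemma~\ref{lem:unfold}(1), $\F_{m,I}\models L_0$. The last vertex of the tail consists of one point, which we call $a$. On the core, one $\bd$-step moves within a vertex or to an adjacent vertex. Let $F^\circ$ be the set of points reachable from $b$. Lemma~\ref{lem:unfold} gives the following, with all bounds independent of $m$ and $I$.

\begin{fact}\label{fact:dist}
\begin{enumerate}[(1)]
\item The distance to $b$ is at most $h$ from points of $\U\setminus Q$, and at most $E$ from all points outside $Q$ and the tail.
\item From a point outside $Q$, every point of the core is within distance $\Delta$. In particular, $\kappa_d$ is true exactly outside $Q$.
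\item Let $L_0$ be serial. Then $F^\circ$ is the whole frame, except that it omits $Z$ in the exceptional situation. Each point of $F^\circ$ outside the tail is within distance $E$ from each point of $b$. Any two points of $F^\circ$ are within distance $\Delta$.
\end{enumerate}
\end{fact}

\subsection{Defining the point $a$}

The point $a$ can be recovered as the point farthest from a given set. Put
\[
\mu(q)=\bigvee_{k<\Delta}\Bigl(\kappa_d\wedge\neg\bd^kq\wedge\bb^\Delta(\kappa_d\to\bd^{k+1}q)\Bigr).
\]

\begin{lemma}\label{lem:far}
Let $N$ be an admissible set disjoint from the tail. If $b\subseteq\bd^EN$, then $\mu(N)=\{a\}$. If $N\cap F^\circ=\varnothing$, then $\mu(N)=\varnothing$.
\end{lemma}
\begin{proof}
Suppose $b\subseteq\bd^EN$. Every path from the tail to $N$ passes through $b$. So there is $e\leq E$ such that the $t$-th vertex of the tail has distance $t+e$ to $N$. All other points outside $Q$ have distance at most $2E<\ell$. Thus $a$ is the unique point outside $Q$ at the greatest distance $\ell+e\leq\Delta$, and it satisfies the disjunct with $k=\ell+e-1$.

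Conversely, a point satisfying the $k$-th disjunct lies outside $Q$ and reaches $a$ within $\Delta$ steps. So its distance to $N$ exceeds $k$, while that of $a$ is at most $k+1$. Hence it is $a$. The same observation proves the second claim.
\end{proof}

In the serial case we need to produce a suitable $N$ from an arbitrary non-constant valuation. A \emph{witness} is a formula
\[
\D_i\chi_1\wedge\D_i(\neg\chi_1\wedge\chi_2)\wedge\D_i(\neg\chi_1\wedge\neg\chi_2),
\]
where $i\in\{1,2\}$ and $\chi_1,\chi_2$ contain only the variable $p$. Witnesses are always false on the tail, since its points have at most two successors in each colour.

\begin{lemma}\label{lem:witness}
Let $L_0$ be serial. There is a finite disjunction $\nu(p)$ of witnesses such that, for all $m$ and $I$, if $p$ is not constant on $F^\circ$, then $\nu(p)$ is true at some point of $F^\circ$.
\end{lemma}
\begin{proof}
Suppose not. Enumerate the witnesses. For each $k$, choose a model on some $F^\circ$ in which $p$ is not constant and the first $k$ witnesses are false everywhere. Take a non-principal ultraproduct of these models. In it, $p$ is not constant, any two points are within distance $\Delta$, and all witnesses are false everywhere. Write $x\approx y$ if $x$ and $y$ satisfy the same formulas in $p$. Then
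\begin{enumerate}[(i)]
\item no point has three pairwise inequivalent $R_1$-successors.
\end{enumerate}

Let $x_1\in O_1$ and $x_2\in O_2$ be the points of the edge $O_1O_2$. Let $y_1\in O_1$ and $y_3\in O_3$ be those of $O_1O_3$. The six points $x_1,x_2,y_1,y_3,u_1,u_3$ have the same finite sets of successors in the ultraproduct as in the core. Call such a point \emph{$i$-flat} if it is equivalent to all its $R_i$-successors. Since the sets of successors are finite,
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item if two of these points are equivalent, their $R_i$-successors represent the same $\approx$-classes; in particular, both or neither are $i$-flat.
\end{enumerate}
A point that is $1$-flat and $2$-flat is flat in all colours. It then satisfies $\B_i\chi$ whenever it satisfies $\chi(p)$, and so it satisfies $\bb^\Delta p$ or $\bb^\Delta\neg p$. Therefore
\begin{enumerate}[(i)]\setcounter{enumi}{2}
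\item none of the six points is both $1$-flat and $2$-flat.
\end{enumerate}

The point $x_2$ is $1$-flat, since $O_2=\{x_2\}$. So it is not $2$-flat. Hence $x_1\not\approx x_2$, and $x_1$ is not $2$-flat. The points $u_1$ and $u_3$ are $2$-flat, so neither is equivalent to $x_1$. By (i), $y_1\approx x_1$ or $y_1\approx u_1$.

If $y_1\approx x_1$, then (ii) gives $y_3\approx x_2$. Thus $y_3$ is $1$-flat, and $u_3\approx y_3\approx x_2$. This makes $x_2$ $2$-flat, a contradiction.

If $y_1\approx u_1$, then $y_1$ is $2$-flat, so $y_3\approx u_1$. By (ii), $O_3=\{y_3,u_3\}$ contains a point equivalent to $x_1\in R_1[u_1]$. But neither of its two points is equivalent to $x_1$.
\end{proof}

For a nonempty tuple $\bar p=(p_1,\dots,p_t)$ of variables, put
\[
\alpha(\bar p)=
\begin{cases}
\mu(\nu(p_1)\vee\dots\vee\nu(p_t))&\text{if $L_0$ is serial,}\\
\mu(\B_2\bot)&\text{otherwise.}
\end{cases}
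\]

\begin{lemma}\label{lem:alpha}
In every $\F_{m,I}$ the following hold.
\begin{enumerate}[(1)]
\item Under each valuation, $\alpha(\bar p)$ defines $\{a\}$ or $\varnothing$. Under some valuation it defines $\{a\}$.
\item For every $\psi(\bar p)\in M^\flat$, the formula $\neg\psi\to\bd^\Delta\alpha(\bar p)$ is valid.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_0$ be non-serial. Then $\B_2\bot$ is true at $u_1$ and false on the tail, so $\alpha$ defines $\{a\}$ by Lemma~\ref{lem:far}. A point refuting $\psi\in M^\flat$ lies outside $Q$, and so reaches $a$ within $\Delta$ steps.

Let $L_0$ be serial. Then (1) follows from Lemmas~\ref{lem:far} and~\ref{lem:witness} and Fact~\ref{fact:dist}(3). Moreover, $\alpha$ defines $\{a\}$ whenever some variable in $\bar p$ is not constant on $F^\circ$. Collapsing $F^\circ$ to one point is a p-morphism onto $\circ$, or onto $\HH(Z)$ in the exceptional situation. So if all variables in $\bar p$ are constant on $F^\circ$, then $\psi$ is true everywhere. This proves (2).
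\end{proof}

\subsection{The dichotomy}

From $\alpha=\alpha(\bar p)$ we can define the cells. For $k\geq1$ and $h<t\leq h+4$, put
\begin{align*}
\lambda_k&=\bd^{\ell+k}\alpha\wedge\neg\bd^{\ell+k-1}\alpha,\\
\xi_{t,t}&=\lambda_t\wedge\neg\bd\lambda_{t+1},\qquad
\xi_{t,k}=\lambda_k\wedge\bd\xi_{t,k+1}\quad(1\leq k<t).
\end{align*}
Put also
\begin{gather*}
\sigma=\xi_{h+1,1},\quad \eta=\xi_{h+2,1},\quad \iota=\xi_{h+3,1},\quad \xi=\sigma\vee\eta\vee\iota\vee\xi_{h+4,1},\\
\tau(q)=\xi\wedge\bd(\xi\wedge q),\qquad
\gamma_k=\tau^k(\sigma)\wedge\neg\tau^{k-1}(\sigma)\wedge\iota .
\end{gather*}

\begin{lemma}\label{lem:cells}
Let $q$ be a variable not in $\bar p$. In $\F_{m,I}$:
\begin{enumerate}[(1)]
\item $\neg(\tau^k(\sigma)\wedge\eta)$ is valid for all $k<m$;
\item $\bd^\Delta\alpha\wedge\bb^\Delta\bigl((\sigma\vee\tau(q))\to q\bigr)\to\bd^\Delta(\eta\wedge q)$ is valid;
\item for $0<k<m$, the formula $\gamma_k$ is satisfiable iff $k\in I$, and it can be true only in $c_k$.
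\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha$ defines $\varnothing$, then so do $\sigma$, $\eta$, $\iota$ and $\xi$. Suppose it defines $\{a\}$. The $k$-th vertex of a leg has distance $\ell+k$ to $a$. By Fact~\ref{fact:dist}(1), every point outside the legs has distance at most $\ell+h$ to $a$, or does not reach $a$ at all. So $\xi_{t,t}$ defines the union of the last vertices of the legs of length $t$. By downward induction, $\xi_{t,k}$ defines the union of the $k$-th vertices of these legs.

Thus $\sigma$ defines $c_0$ and $\eta$ defines $c_m$. The formula $\iota$ defines the union of the $c_k$ with $k\in I$ and $k<m$, and $\xi$ defines the union of all cells. Consequently $\tau^k(\sigma)$ defines $c_0\cup\dots\cup c_k$ for $k\leq m$. This gives (1) and (3). A point satisfying the antecedent of (2) lies outside $Q$, so it sees all cells within $\Delta$ steps. Induction on $k$ then shows that $q$ is true on every $c_k$, including $c_m$.
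\end{proof}

Let $\Lambda_I$ be the set of formulas that are valid in $\F_{m,I}$ for all sufficiently large $m$. It is a normal extension of $L_0$.

\begin{lemma}\label{lem:frames}
Every Kripke frame for $\Lambda_I$ validates $M^\flat$.
\end{lemma}
\begin{proof}
Suppose that a Kripke frame for $\Lambda_I$ refutes $\psi(\bar p)\in M^\flat$ at $w$ under a valuation $V$. By Lemma~\ref{lem:alpha}(2), $\bd^\Delta\alpha(\bar p)$ is true at $w$. Interpret a new variable $q$ as $\bigcup_{k\in\omega}V(\tau^k(\sigma))$. Since $\tau$ distributes over unions, $(\sigma\vee\tau(q))\to q$ is true everywhere. By Lemma~\ref{lem:cells}(2), some point satisfies $\eta\wedge\tau^k(\sigma)$ for some $k$. But the negation of this formula belongs to $\Lambda_I$, by Lemma~\ref{lem:cells}(1).
\end{proof}

\begin{lemma}\label{lem:distinct}
If $\phi\in L$, then the logics $L\cap\Lambda_I$, for $I\subseteq\mathbb Z^+$, are pairwise distinct.
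\end{lemma}
\begin{proof}
Form $\gamma_k$ with a variable $p$ not occurring in $\phi$, and let $\theta_k=\neg(\bd\neg\phi\wedge\bd^\Delta\gamma_k)$. Then $\theta_k\in L$. If $k\notin I$, then $\theta_k\in\Lambda_I$ by Lemma~\ref{lem:cells}(3).

Let $k\in I$ and $m>k$. By Lemmas~\ref{lem:unfold}(2) and~\ref{lem:cells}(3), some admissible valuation makes $\phi$ false at $r^*$ and $\gamma_k$ true in $c_k$. Then $\theta_k$ is false at the root if $r\notin Q$, and at the door if $r\in Q$. Hence $\theta_k\in L\cap\Lambda_I$ iff $k\notin I$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $M,\phi,r$ satisfy $(\dagger)$, and let $\phi\in L\in\NExt(L_0)$.
\begin{enumerate}[(1)]
\item If $\Fr(M^\flat)\subseteq\Fr(L)$, then $\dg(L)=2^{\aleph_0}$.
\item If $\Fin(M^\flat)\subseteq\Fin(L)$, then $\df(L)=2^{\aleph_0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:meet} and~\ref{lem:frames}, a rooted frame for $L\cap\Lambda_I$ validates $L$ or $M^\flat$. So $L\cap\Lambda_I$ has the same frames as $L$ in case (1), and the same finite frames in case (2). Apply Lemma~\ref{lem:distinct}, noting that there are at most $2^{\aleph_0}$ logics.
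\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $L_0$ be a fusion of $n\geq2$ logics of the modal cube. Then $\dg(L),\df(L)\in\{1,2^{\aleph_0}\}$ for all $L\in\NExt(L_0)$.
\end{theorem}
\begin{proof}
Suppose $\dg(L)>1$. Replacing $L$ by $\Log(\Fr(L))$, we may assume that there is $M\in\NExt(L_0)$ with $M\subsetneq L$ and $\Fr(M)=\Fr(L)$. Choose $\phi\in L\setminus M$ and a point $r$ of the canonical model of $M$ that refutes $\phi$.

If $(\dagger)$ failed, Lemma~\ref{lem:bounded} would give a finite frame for $M$ refuting $\phi$. This is impossible, since $\Fin(M)=\Fin(L)$. So $(\dagger)$ holds. As $\Fr(M^\flat)\subseteq\Fr(M)=\Fr(L)$, Proposition~\ref{prop:main} gives $\dg(L)=2^{\aleph_0}$. The proof for $\df$ is the same, with $\Fin$ in place of $\Fr$.
\end{proof}

\section{Strictly Kripke-complete Logics}

\subsection{Regular fusions}

The regular fusions include $\lo{S5}_n$, $\lo{S4}_n$ and $\lo{KT}_n$.

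\begin{theorem}
Let $L_0$ be regular and $L\in\NExt(L_0)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $L=L_0$ or $L$ is inconsistent;
\item $\df(L)=1$;
\item $\dg(L)=1$.
\end{enumerate}
In all other cases $\dg(L)=\df(L)=2^{\aleph_0}$.
\end{theorem}
\begin{proof}
The logic $L_0$ has the FMP, and every consistent extension of it has the frame $\circ$. So (1) implies (2). Since $\dg(L)\leq\df(L)$, (2) implies (3). If (1) fails, take $M=L_0$ and $\phi\in L\setminus L_0$. Then $M^\flat=\Log(\circ)\supseteq L$, and Proposition~\ref{prop:main} applies.
\end{proof}

\subsection{Doxastic fusions}

Let $L_0$ be doxastic. For each finite $k$ such that $\HH_k$ is defined, put
\[
\beta_k=\B_s\Bigl(p\wedge\bigwedge_{j\neq s}\B_j\neg p\Bigr)\to\neg\bigwedge_{t<k}\D_s\Bigl(q_t\wedge\bigwedge_{t'<t}\neg q_{t'}\Bigr).
\]
Let $L^k=L_0\oplus\beta_k$ and $L^\infty=L_0$. A Kripke frame for $L_0$ validates $\beta_k$ iff it has no isolated class with at least $k$ points. Indeed, the antecedent can hold only in an isolated class, and it does hold there if $p$ is interpreted as that class.

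\begin{theorem}
Let $L_0$ be doxastic. The strictly Kripke-complete logics in $\NExt(L_0)$ are exactly the inconsistent logic and the logics $L^k$, including $L^\infty$.
\end{theorem}
\begin{proof}
The inconsistent logic is the only one that does not have the frame $\circ$. Let $L$ be consistent and suppose $\HH_k\not\models L$. Since $\HH_k$ is a p-morphic image of $\HH(Z)$ whenever $|Z|\geq k$, Lemma~\ref{lem:isolated} shows that the canonical frame of $L$ has no isolated class with $k$ or more points. So this frame validates $\beta_k$, and $L\supseteq L^k$.

Applied to $L^k$ itself, this shows that $L^k$ is canonical and hence Kripke-complete. It also shows that every logic with the same frames as $L^k$ contains $L^k$. Therefore $\dg(L^k)=1$. Also $\dg(L^\infty)=1$, since $L_0$ is Kripke-complete.

Conversely, let $L$ be consistent. Let $k$ be least with $\HH_k\not\models L$, and let $k=\infty$ if there is no such number. Then $L\supseteq L^k$. If the inclusion is proper, take $M=L^k$ and $\phi\in L\setminus M$. Now $M^\flat$ is $\Log(\circ)$ or $\Log(\HH(Z))$, where $|Z|<k$ if $k$ is finite. In either case $M^\flat\supseteq L$, by the choice of $k$. Proposition~\ref{prop:main} gives $\dg(L)=2^{\aleph_0}$.
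\end{proof}

\begin{corollary}
For $n\geq2$, exactly three extensions of $\lo{KD45}_n$ are strictly Kripke-complete: $\lo{KD45}_n$ itself, $\lo{KD45}_n\oplus(p\to\D_1p\vee\dots\vee\D_np)$, and the inconsistent logic. All others have degree $2^{\aleph_0}$.
\end{corollary}

\subsection{Non-serial fusions}

Call $L$ \emph{boundedly axiomatized} if it is axiomatized over $L_0$ by formulas of the form $\neg\kappa_k\to\chi$.

\begin{theorem}
Let $L_0$ be non-serial and $L\in\NExt(L_0)$. If $L$ is not boundedly axiomatized, then $\dg(L)=2^{\aleph_0}$. If $L$ is boundedly axiomatized and no colour is transitive, then $\dg(L)=1$.
\end{theorem}
\begin{proof}
For the first claim, let $M=L_0\oplus\{\neg\kappa_k\to\chi:\chi\in L,\ k\in\omega\}$ and take $\phi\in L\setminus M$. In the canonical model of $M$, all theorems of $L$ are true at the points with finite $\rho$. So a point $r$ refuting $\phi$ lies outside $Q$, and $M^\flat\supseteq L$. Apply Proposition~\ref{prop:main}.

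For the second claim, let $\Fr(L')=\Fr(L)$. If an axiom $\neg\kappa_k\to\chi$ of $L$ were missing from $L'$, it would be refuted in a finite frame for $L'$, by Lemma~\ref{lem:bounded}. Hence $L\subseteq L'$, and it remains to show that $L$ is Kripke-complete.

Let $\phi\notin L$, and carry out Section~\ref{sec:unfold} with $M=L$. If $r\in Q$, Lemma~\ref{lem:bounded} gives a frame for $L$ refuting $\phi$. Otherwise, take $\U$ and identify the points of $Q$ that are modally equivalent in the variables of $\phi$. The result is a p-morphic image of $\U$. It validates $L_0$ and refutes $\phi$, and the image of $Q$ validates $L$ by Lemma~\ref{lem:bounded}. As no colour is transitive, every leaf is reflexive in all colours. So $\rho=\infty$ at all points outside $Q$, and the axioms of $L$ hold there vacuously.
\end{proof}

\section{Conclusions}

Blok's dichotomy holds above every fusion of at least two logics of the modal cube, both for Kripke frames and for finite frames. Above a serial fusion we have listed all logics of degree~$1$. Above a non-serial fusion without a transitive colour, such as $\lo{K45}_n$, they are exactly the boundedly axiomatized logics.

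Our argument needs two modalities, and it does not decide the unimodal problem for $\lo{K4}$ or $\lo{S4}$. A trace of that problem remains in lattices such as $\NExt(\lo{K4}\otimes\lo{K4})$. The dichotomy holds there, but we have not determined which boundedly axiomatized logics have degree~$1$.

Two further questions seem natural. The first is which fusions of logics outside the cube satisfy the dichotomy. Our core is built from clusters, so components such as $\lo{GL}$ and $\lo{Grz}$ need a different construction. The second is what happens when common knowledge is added. A formula can then inspect the whole generated subframe, and no frame can be attached beyond its reach.

\end{document}
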